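\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,bm,hyperref}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bt}{\bm{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\psiqint}{\psi_q\text{-}\mathrm{int}}
\newcommand{\psiint}{\psi\text{-}\mathrm{int}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\add}{\mathrm{add}}
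\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AH}{AH}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Katz isomorphism in arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Katz isomorphism, proved by Ardakov and Berger, identifies the Galois measures attached to a Lubin--Tate group over $\mathbb{Q}_{p^2}$ with the $\psi_q$-integral power series. We extend it to every extension $L/\Qp$ of degree $d\geq 2$ by letting Galois-continuous functions take their values in a completed tensor product of $d-1$ copies of $\Cp$. The resulting map is injective and its cokernel is killed by a power of $p$, so it induces an isomorphism of Banach spaces. The cokernel is zero exactly when $d=2$. For unramified $L$ and the uniformiser $p$ we find the exact image, and the cokernel has exponent $p^{\lceil p(d-2)/(p-1)\rceil}$. We also study Katz's original measures for an arbitrary $p$-divisible group $G$. Products of $r$ of them topologically span $\cO(G)$ up to a bounded power of $p$ if and only if $r$ exceeds the dimension of the dual of $G$.
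\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Fix a field $L\subset\Cp$ of finite degree $d\geq 2$ over $\Qp$, with uniformiser $\pi$ and residue field of order $q$. Let $\cG$ be the Lubin--Tate group of $\pi$, in the coordinate $Z$ for which $\log_{\LT}(Z)=\sum_{k\geq0}Z^{q^k}/\pi^k$. The homomorphisms $\cG\to\Gm$ over $o_{\Cp}$ are the series
\[ \exp(a\Omega\log_{\LT}(Z))=\sum_{k\geq0}P_k(a\Omega)Z^k \qquad (a\in o_L). \]
Here $P_k\in L[Y]$, and $G_L$ acts on the period $\Omega$ through a character $\tau:G_L\to o_L^\times$. Let $\cC$ be the module of \emph{Galois-continuous functions}: the continuous $f:o_L\to o_{\Cp}$ with $g(f(a))=f(\tau(g)a)$ for all $g\in G_L$. For a flat and $p$-adically complete $o_L$-algebra $S$, the \emph{dual Katz map} is
\[ \cK^*:\Hom_{o_L}(\cC,S)\to S\dcroc{Z},\qquad \mu\mapsto\sum_{k\geq0}\mu\bigl(a\mapsto P_k(a\Omega)\bigr)Z^k. \]
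Put $\varphi(F)=F([\pi](Z))$, and let $\psi_q=q^{-1}\varphi^{-1}\circ\Tr$ be the associated normalised trace. A series $F$ is \emph{$\psi_q$-integral} if $\psi_q^j(F)\in S\dcroc{Z}$ for all $j\geq0$.

The central theorem of Ardakov and Berger \cite[Theorem 1.6.1]{AB}, announced by Katz in \cite{Katz}, says that for $L=\mathbb{Q}_{p^2}$ the map $\cK^*$ is an isomorphism onto $S\dcroc{Z}^{\psiqint}$. They were led to it by the question of whether all bounded functions on the Schneider--Teitelbaum character variety are measures. That question has now been answered positively by Colovi\'c \cite{Colovic}, and independently for $d=2$ by Berger, Sprang and Steingart \cite{BSS}. As far as we know, the Katz isomorphism itself has not been extended beyond height $2$.

The proof in \cite{AB} needs the dual of $\cG$ to have dimension $1$, whereas in general this dimension is $d-1$. The idea of the present paper is to use one copy of $\Cp$ for each dimension.

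\subsection{Functions with values in a tensor product}\label{introtensor}
Let $E$ be the Galois closure of $L/\Qp$, and let $\Sigma$ be the set of the $d-1$ embeddings $L\to E$ other than the inclusion. Choose uniformisers $\pi_\sigma$ of $L$ with $\pi\prod_{\sigma\in\Sigma}\pi_\sigma=q$, and let $\chi_\sigma:G_L\to o_L^\times$ be the Lubin--Tate character of $\pi_\sigma$. The algebra $C_\sigma=\Cp\otimes_{L,\sigma}E$ is a product of copies of $\Cp$ (one copy if $L/\Qp$ is Galois), and we give it the maximum norm. Define
\[ \bfB=\widehat{\bigotimes}_{\sigma\in\Sigma}C_\sigma,\qquad \bfG=\prod_{\sigma\in\Sigma}G_L,\qquad \btau:\bfG\to o_L^\times,\quad (g_\sigma)\mapsto\prod_\sigma\chi_\sigma(g_\sigma). \]
The tensor product is over $E$, and $\bfG$ acts on it factor by factor. Let $o_\bfB$ be the unit ball for the tensor product norm, and put
\[ \cC_\otimes=\{f:o_L\to o_\bfB\text{ continuous}: g(f(a))=f(\btau(g)a)\text{ for all }g\in\bfG,\ a\in o_L\}. \]
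Extend each $\sigma$ to some $\tilde\sigma\in G_{\Qp}$. The maps $x\otimes a\mapsto\tilde\sigma(x)a$ on the factors define a homomorphism $\iota:\bfB\to\Cp$.

\begin{theorem}\label{main}
There is a unique $\bOm\in\bfB$ such that $\iota(\bOm)=\Omega$ and $g(\bOm)=\btau(g)\bOm$ for all $g\in\bfG$. The functions $a\mapsto P_k(a\bOm)$ belong to $\cC_\otimes$. For a flat and $p$-adically complete $o_E$-algebra $S$, define
\[ \cK^*_\otimes:\Hom_{o_E}(\cC_\otimes,S)\to S\dcroc{Z},\qquad \mu\mapsto\sum_{k\geq0}\mu\bigl(a\mapsto P_k(a\bOm)\bigr)Z^k. \]
\begin{enumerate}
\item The map $\cK_\otimes^*$ is injective.
\item There is an integer $c\geq0$, independent of $S$, such that
\[ p^c\, S\dcroc{Z}^{\psiqint}\ \subseteq\ \operatorname{im}\cK^*_\otimes\ \subseteq\ S\dcroc{Z}^{\psiqint}. \]
\item One can take $c=0$ if and only if $d=2$.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{proofmain}. When $d=2$, the map $\iota$ identifies $\bfB$ with $\Cp$, $\cC_\otimes$ with $\cC$, and $\cK_\otimes^*$ with $\cK^*$. Thus Theorem \ref{main} contains the theorem of Ardakov and Berger. Their description \cite[Theorem 1.7.1]{AB} of the kernel of $\psi_q$ also extends to every $L$.

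\begin{corollary}\label{maincor}
Let $\Delta=\ker\btau$. The continuous dual of the $E$-Banach space $\bfB^\Delta$ is isomorphic to $o_E\dcroc{Z}^{\psi_q=0}[1/p]$.
\end{corollary}

\subsection{Unramified extensions}
For unramified $L$ the image can be found exactly. Define
\[ w_j=\frac1{p-1}-\frac{p^j}{q-1}\quad(0\leq j\leq d-1),\qquad w_{j+d-1}=\frac{w_j}{p}\quad(j\geq0). \]
If $k=\sum k_jp^j$ in base $p$, put $w(k)=\sum k_jw_j$. This is Katagiri's weighted Monna map \cite{Katagiri}.

\begin{theorem}\label{unram}
Suppose that $L/\Qp$ is unramified and that $\pi=\pi_\sigma=p$ for all $\sigma$.
\begin{enumerate}
\item The $P_k(\bOm)$ with $k\not\equiv-1\bmod q$ form an orthogonal basis of $\bfB^\Delta$, and $P_k(\bOm)$ has norm $p^{-w(k)}$.
\item A series $F\in S\dcroc{Z}^{\psiqint}$ lies in $\operatorname{im}\cK_\otimes^*$ if and only if, for all $j,k\geq0$, the coefficient of $Z^k$ in $(1-\varphi\psi_q)\psi_q^j(F)$ is divisible by $p^{\lfloor w(k)\rfloor}$.
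\item The smallest possible $c$ in Theorem \ref{main} is $\lceil p(d-2)/(p-1)\rceil$.
\end{enumerate}
\end{theorem}

We prove this in \S\ref{secunram}. For ramified $L$ with $d\geq3$, we have not determined the smallest $c$.

\subsection{Products of Galois measures}
The space $\cC$, the map $\cK^*$ and the operator $\psi$ make sense for any $p$-divisible group $G$ over $o_K$, where $K/\Qp$ is finite; see \S\ref{notation} and \S\ref{psisec}. Let $\cM\subseteq\cO(G)=\varprojlim\cO(G[p^m])$ be the image of $\cK^*$ for $S=o_K$. For $r\geq1$, let $\cM^r$ be the closure, in the profinite topology, of the $o_K$-span of the products of $r$ elements of $\cM$.

\begin{theorem}\label{products}
Suppose that the dual of $G$ has dimension $n\geq1$.
\begin{enumerate}
\item $\cM^r$ contains $p^c\,\cO(G)$ for some $c$ if and only if $r\geq n+1$.
\item If the dual of $G$ is connected, then $\cM^r$ contains $p^c\,\cO(G)^{\psiint}$ for some $c$ if and only if $r\geq n$.
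\end{enumerate}
\end{theorem}

The proof occupies \S\ref{secprod}. For $G=\cG$ we have $n=d-1$. The case $r=1$ of (2) then shows that for $d\geq3$, Theorem \ref{main}(2) fails for Katz's original space $\cC$, whatever the value of $c$.

\subsection{Methods and earlier work}
In Theorems \ref{main} and \ref{products} we evaluate functions on the dual group at a point defined over a tensor product of rings of integers. The point is a product of $n$ torsion points in the first case and a sum in the second. Fontaine's theory of differentials \cite{Fo82} bounds its Jacobian independently of the level. The Brian\c{c}on--Skoda theorem then provides a retraction of the evaluation map with bounded denominators.

The use of Cartier duality and the reduction to functions on the units follow \cite[\S3]{AB}; a general integral Fourier transform is constructed in \cite{GHH}. The definition of $\bOm$ was suggested by the multiplication map of Banach--Colmez spaces studied by Fargues \cite{Fargues}, which is also used in \cite{BHHMS}. Tensor powers of $\Cp$ with an action of a product of Galois groups appear in \cite{BCM}. The formula $v_p(P_k(\Omega))=w(k)$ is due to Ardakov and Berger \cite{Monna} for $d=2$ and to Katagiri \cite{Katagiri} for all unramified $L$. Proposition \ref{types} adapts Katagiri's Witt vector argument to $\bfB$.

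\section{Functions on the Tate module}

\subsection{Notation}\label{notation}
Valuations $v$ are normalised by $v(p)=1$, including the one given by the norm of $\bfB$. Let $G$ be a $p$-divisible group over $o_K$, let $H$ be its Cartier dual, and put $n=\dim H$ and $T=T_pH$. The image of $t\in T$ in $H[p^m]$ is denoted by $t_m$. Put $U_m=\cO(H[p^m])$ and $U=\bigcup_mU_m$. Cartier duality gives a pairing $\langle-,-\rangle$ that identifies $\Hom_{o_K}(U,S)$ with $\cO(G_S)=\varprojlim\cO(G[p^m])\otimes S$.

The algebra $U\otimes\Cp$ consists of all locally constant functions $T\to\Cp$, and $U[1/p]$ consists of the $G_K$-equivariant ones. Let $\cC$ be the module of continuous equivariant functions $T\to o_{\Cp}$. The map $\cK^*$ restricts linear forms from $\cC$ to $U$.

If $G=\cG\otimes o_K$, then $\cO(G_S)=S\dcroc{Z}$. The completion $\widehat U$ has a topological basis $(u_k)$ dual to $(Z^k)$, and $u_k$ is the function $a\mapsto P_k(a\Omega)$ on $T\simeq o_L$; see \cite[\S\S3.2, 3.6]{AB}. So the notation agrees with that of the introduction.

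The different of $U_m$ is generated by $p^{mn}$ \cite[\S2.2]{Tate}. That is,
\begin{equation}\label{different}
\text{the dual lattice of $U_m$ for the trace form is $p^{-mn}U_m$.}
\end{equation}

\subsection{The operator $\psi$}\label{psisec}
Let $\varpi=p$; if $G=\cG\otimes o_K$ we also allow $\varpi=\pi$, in which case $\psi$ below is $\psi_q$. Let $\varphi=[\varpi]^*$, let $\psi$ be the associated normalised trace on $\cO(G_S)[1/p]$, and define $\psi$-integrality as before. By orthogonality of characters, as in \cite[\S3.3]{AB}, the transposes of these operators are
\[ (\varphi^*f)(t)=f(\varpi t),\qquad (\psi^*f)(t)=\one_{\varpi T}(t)f(t/\varpi). \]
Put $T^\times=T\setminus\varpi T$, $U^\times=\one_{T^\times}U$ and $U^\psi=\sum_{j\geq0}\psi^{*j}(U)$. Then $F$ is $\psi$-integral if and only if $\langle U^\psi,F\rangle\subseteq S$.

\begin{lemma}\label{psilemma}
If $f\in U[1/p]$ and $\one_{T^\times}\varphi^{*j}f\in U^\times$ for all $j\geq0$, then $f\in U^\psi$.
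\end{lemma}
\begin{proof}
Multiplication by $\one_{T^\times}$ equals $1-\psi^*\varphi^*$, so $U^\times\subseteq U^\psi$. Choose $k$ such that $f$ is constant on $\varpi^kT$. The hypothesis for $j=k$ gives $f(0)\in o_K$, and
\[ f=f(0)\psi^{*k}(1)+\sum_{j<k}\psi^{*j}(\one_{T^\times}\varphi^{*j}f).\qedhere \]
\end{proof}

\subsection{A review of Fontaine's pairing}\label{fontsec}
Let $K'\subset\Cp$ be a finite extension of $K$ or of $\breve K$, the completed maximal unramified extension of $K$. Let $\bar o$ be the ring of integers of $\overline{K'}$, and put $\Omega^1=\Omega^1_{\bar o/o_{K'}}$. We use two facts from \cite[\S\S1--2]{Fo82}.
\begin{itemize}
\item For $K''/K'$ finite, the map $\bar o\otimes\Omega^1_{o_{K''}/o_{K'}}\to\Omega^1$ is injective.
\item The forms $d\zeta/\zeta$ with $\zeta\in\mu_{p^\infty}$ identify $\Omega^1$ with $(\overline{K'}/\mathfrak a)(1)$, for a principal fractional ideal $\mathfrak a$. Thus $\varprojlim_p\Omega^1=\Cp(1)$ for every $K'$, and $T_p\Omega^1$ is a free $o_{\Cp}$-submodule of rank one with $T_p\Omega^1/p^m=\Omega^1[p^m]$.
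\end{itemize}
For $t\in T$ and an invariant differential $\omega$ on $H$, put $\int_t\omega=(t_m^*\omega)_m\in T_p\Omega^1$. This defines the equivariant \emph{period map} $T\otimes\Cp\to\Lie H\otimes\Cp(1)$. We recall Fontaine's argument for the following fact.

\begin{lemma}\label{fontaine}
The period map is surjective.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected. The image is $G_K$-stable, so its annihilator is defined over $K$. Suppose then that $\omega\neq0$ is defined over $o_K$ and that $\int_t\omega=0$ for all $t$.

The homomorphism $H(\bar o)\to\Omega^1$, $y\mapsto y^*\omega$, kills torsion. For $y\in H(o_{K''})$, a compatible system of $p$-power division points of $y$ therefore maps to a $G_{K''}$-invariant element of $\Cp(1)$. This element is zero by \cite[\S3.3]{Tate}, so $y^*\omega=0$.

Write $\omega=\sum a_j(X)dX_j$ with, say, $a_1(0)\neq0$, and take $y=(\pi_K^{1/p^N},0,\dots,0)$. By Weierstrass preparation, $v(a_1(y))$ stays bounded as $N\to\infty$. The annihilator of $d\pi_K^{1/p^N}$ is contained in $p^N\bar o$. Hence $y^*\omega\neq0$ for large $N$, a contradiction.
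\end{proof}

\section{A splitting criterion}

In this section $o$ is a complete discrete valuation ring of characteristic $(0,p)$, with uniformiser $\pi_o$, and $R=o\dcroc{X_1,\dots,X_n}$. It is essential that the constants below do not depend on the ranks of the algebras involved.

\subsection{Idempotents and the Brian\c{c}on--Skoda theorem}
We use two results about the integral closure $\overline{\mathfrak a}$ of an ideal $\mathfrak a$ of $R$. First, $x\in\overline{\mathfrak a}$ if $x\in\mathfrak aV$ for every complete discrete valuation ring $V$ that contains and dominates $R$ \cite[\S6.8]{HS}. Second, $(\overline{\mathfrak a})^{n+1}\subseteq\mathfrak a$, because $R$ is regular of dimension $n+1$. This is the Brian\c{c}on--Skoda theorem of Lipman and Sathaye \cite{LS}; see also \cite[Chapter 13]{HS}.

\begin{lemma}\label{idem}
Suppose that $B=R/(g_1,\dots,g_n)$ is nonzero and finite over $o$. Let $R'$ be a finite free $R$-algebra and put $B'=R'\otimes_RB$. Let $\varepsilon\in B'[1/p]$ be an idempotent such that $p^c\varepsilon\in B'$ and $\varepsilon B'[1/p]$ is a faithful $B[1/p]$-module. Then there is a $B$-linear map $\lambda:B'\to B$ with $\lambda(p^c\varepsilon)=p^{(2n+1)c}$.
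\end{lemma}
\begin{proof}
The elements $\pi_o,g_1,\dots,g_n$ form a system of parameters. So $R$ is finite free over $o\dcroc{g_1,\dots,g_n}$, and $B$ and $B'$ are free over $o$. Lift $p^c\varepsilon$ to $u\in R'$; then $u^2-p^cu\in(g)R'$. Let $\mathfrak c\subseteq R$ be the ideal generated by the coordinates of $u$ in a basis of $R'$, and put $\mathfrak a=p^c\mathfrak c+(g)$.

It suffices to prove that $p^{2c}\in\overline{\mathfrak a}$. Indeed, this gives $p^{2c(n+1)}\in\mathfrak a$, hence $p^{(2n+1)c}\in\mathfrak cB$, which is the assertion.

Let $\Lambda=o\dcroc{Y_1,\dots,Y_n}$, and let $R_1$ and $R_1'$ be the base changes of $R$ and $R'$ along $o\dcroc{g}\to\Lambda$, $g_i\mapsto p^{2c}Y_i$. The element $\nu=u/p^c$ satisfies $\nu^2-\nu\in(Y)R_1'$. So $R_1'[\nu]$ is finite over $\Lambda$, hence $(Y)$-adically complete, and it contains an idempotent $\varepsilon_1\equiv\nu\bmod(Y)$.

The $R_1[1/p]$-module $\varepsilon_1R_1'[1/p]$ is finite projective, so its annihilator is generated by an idempotent $\delta$. Modulo $(Y)$, this idempotent kills $\varepsilon B'[1/p]$ and is therefore zero. Thus $\delta R_1[1/p]$ is a finite projective module over the domain $\Lambda[1/p]$ whose fibre at $Y=0$ vanishes. Hence $\delta=0$, and $\varepsilon_1R_1'[1/p]$ has positive rank at every prime of $R_1[1/p]$.

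Suppose that $p^{2c}\notin\mathfrak aV$ for some $V$ as above. Then $g_i/p^{2c}\in\mathfrak m_V$, so $R\to V$ extends to $R_1\to V$, with $Y_i\mapsto g_i/p^{2c}$. Moreover $\nu$ maps into $\mathfrak m_V(R'\otimes_RV)$. The idempotent $\varepsilon_1$ then maps into $\mathfrak m_V(R'\otimes_RV)$ as well, so it maps to zero. This contradicts the positivity of the rank.
\end{proof}

\subsection{Torsion points with bounded Jacobian}\label{jacsec}
Let $H$ be a connected $p$-divisible group over $o$ with $\cO(H)=R$, and put $B=\cO(H[p^m])$. Let
\[ A=o[s_1,\dots,s_n]/(Q_1(s_1),\dots,Q_n(s_n)), \]
where the $Q_i$ are separable distinguished polynomials. Then $\Omega^1_{A/o}=\bigoplus_i(A/Q_i')\,ds_i$.

Fix $y\in H[p^m](A)$, which makes $A$ a $B$-algebra. For an invariant differential $\omega$, the form $y^*\omega=\sum_iJ_i(\omega)\,ds_i$ is killed by $p^m$. Hence
\[ M_i(\omega)=p^mJ_i(\omega)/Q_i'(s_i) \]
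is a well-defined element of $A/p^m$. Let $\varepsilon\in B[1/p]$ be the idempotent whose support is the image of $\Spec A[1/p]$.

\begin{proposition}\label{split}
Let $0\leq c<m$. Suppose that $p^c\varepsilon\in B$, and that $\det(M_i(\omega_j))$ divides $p^c$ in $A/p^m$ for some invariant differentials $\omega_1,\dots,\omega_n$ over $o$. Then there is a $B$-linear map $\lambda:A\to B$ with $\lambda(1)=p^{(2n+1)c}\varepsilon$.
\end{proposition}
\begin{proof}
We may take for $\omega_j$ the basis with $\omega_j(0)=dX_j$, since its determinant divides the given one. Write $B=R/(g)$ with $g=[p^m](X)$, and put $R'=o\dcroc{s_1,\dots,s_n}$.

We first lift $R\to A$ to a map $\Phi:R\to R'$ such that $\pi_o,\Phi(X_1),\dots,\Phi(X_n)$ is a system of parameters. Suppose that $\Phi(X_1),\dots,\Phi(X_{j-1})$ have been chosen. The minimal primes of $(\pi_o,\Phi(X_1),\dots,\Phi(X_{j-1}))$ are not maximal, so none of them contains the ideal $(Q)$. By prime avoidance for cosets \cite[Exercise 16.8]{Mat}, we can choose $\Phi(X_j)$ in its class modulo $(Q)$ and outside these primes. The regular ring $R'$ is then finite free over $R$.

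Write $\Phi(g_j)=\sum_iN_{ji}Q_i$. Pulling back $[p^m]^*\omega_j=p^m\omega_j$ by $\Phi$ gives
\[ p^m\Phi^*\omega_j=\sum_iN_{ji}Q_i'\,ds_i\quad\text{in }\textstyle\bigoplus_iA\,ds_i. \]
So $N_{ji}=M_i(\omega_j)$ in $A/p^m$. Since $c<m$, it follows that $\det N$ divides $p^c$ in $A$. Choose $u\in(\det N)R'$ with $u\equiv p^c\bmod(Q)$. By Cramer's rule, $u\cdot(Q)\subseteq(g)R'$.

Put $B'=R'/(g)R'$. Multiplication by $u$ is a well-defined $B$-linear map $A\to B'$. The element $\varepsilon'=u/p^c$ is an idempotent with $\varepsilon'B'[1/p]\simeq A[1/p]$, so $\varepsilon\varepsilon'=\varepsilon'$. Lemma \ref{idem} applies to the idempotent $\varepsilon''=\varepsilon'+1-\varepsilon$ and gives a map $\lambda_0:B'\to B$. Set $\lambda(a)=\lambda_0(ua)$. Then $\lambda(1)=\varepsilon\lambda_0(p^c\varepsilon'')=p^{(2n+1)c}\varepsilon$.
\end{proof}

\section{The Katz isomorphism for every $L$}

In this section $K=E$, $G=\cG\otimes o_E$ and $\varpi=\pi$. Since $d\geq2$, the group $H$ is connected, of dimension $n=d-1$. On $\Lie H\otimes E$ the ring $o_L$ acts through the embeddings in $\Sigma$, each occurring once.

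\subsection{The ring $\bfB$}
Let $\bfA$ be the $p$-adically completed tensor product over $o_E$ of the rings $o_{\Cp}\otimes_{o_L,\sigma}o_E$. It is an open subring of $o_\bfB$, so $p^{c_0}o_\bfB\subseteq\bfA$ for some $c_0$.

Let $(z_{\sigma,m})_m$, with $[p](z_{\sigma,m+1})=z_{\sigma,m}$, generate the $p$-adic Tate module of the Lubin--Tate group of $\pi_\sigma$. Put
\[ A_m=\bigotimes_{\sigma\in\Sigma}\bigl(o_L[z_{\sigma,m}]\otimes_{o_L,\sigma}o_E\bigr)\subset\bfA, \]
and let $A_\infty$ be the closure of $\bigcup_mA_m$. The ring $A_m$ has the form considered in \S\ref{jacsec}, and $\bfA/p^m$ is faithfully flat over $A_m/p^m$. By the formula for the different of a Lubin--Tate extension, $Q'_\sigma(z_{\sigma,m})$ is a unit times $p^m/\zeta_\sigma$, where $\zeta_\sigma$ is a nonzero $\pi_\sigma$-torsion point.

\begin{lemma}\label{eigen}\hfill
\begin{enumerate}
\item $\bfB^\bfG=E$. The invariants in $\bfA$ of $\prod_\sigma\ker\chi_\sigma$ and of $\prod_\sigma\ker(\chi_\sigma\bmod p^m)$ are $A_\infty$ and $A_m$.
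\item A nonzero eigenvector $x\in\bfB$ for a character $\bfG\to E^\times$ spans its eigenspace. It is an invertible pure tensor, and $v(x)=v(\iota x)$.
\item If the $\sigma$-th factor of $\bfG$ acts on $x\in\bfB$ through $\sigma\circ\chi_\sigma$, then $x=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Flat and complete $o_E$-modules have topological bases, so eigenspaces can be computed one tensor factor at a time. Part (1) then follows from the Ax--Sen--Tate theorem.

Since $C_\sigma^{G_L}=E$, the group $G_L$ permutes the field factors of $C_\sigma$ transitively. The components of an eigenvector in $C_\sigma$ therefore all have the same valuation. This gives (2).

Part (3) reduces to showing that $x\in\Cp$ is zero if $g(x)=\chi_\sigma(g)x$ for all $g$. Multiplying $x$ by the period $\Omega$ attached to $\pi_\sigma$ gives an eigenvector for the cyclotomic character, which vanishes by \cite[\S3.3]{Tate}.
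\end{proof}

\subsection{The period $\bOm$}\label{periodsec}
Write $q=p^h$, and let $L_0$ be the maximal unramified subfield of $L$. For an embedding $\rho$ of $L$, let $i(\rho)\in\{0,\dots,h-1\}$ be such that $\rho|_{L_0}$ is the $i(\rho)$-th power of Frobenius. Let $\phi$ be the Frobenius of $B_\cris^+$, extended $L$-linearly to $B_\cris^+\otimes_{\Qp}L$.

We recall the Lubin--Tate period $\mathfrak t_{\pi'}$ of a uniformiser $\pi'$ from \cite[\S9]{Colmez}. It lies in the direct factor $B_\cris^+\otimes_{L_0}L$, and $G_L$ acts on it by the Lubin--Tate character of $\pi'$. We have $\phi^h\mathfrak t_{\pi'}=\pi'\mathfrak t_{\pi'}$, and for $\rho:L\to\Cp$ and $j\geq0$,
\begin{equation}\label{zeros}
(\theta\otimes\rho)(\phi^j\mathfrak t_{\pi'})\neq0\iff \rho\neq\id\text{ and }j\equiv i(\rho)\bmod h.
\end{equation}

Put $T(\bfA)=\varprojlim H[\pi^m](\bfA)=\Hom_\bfA(\cG,\Gm)$. Taking the derivative at $Z=0$ identifies this $o_L$-module with the set of $x\in\bfA$ such that $\exp(x\log_{\LT}(Z))\in\bfA\dcroc{Z}$. A point $\bt\in T(\bfA)$ is the same as an $o_E$-algebra map $U\to\bfA$. We write this map, and its extension to $\widehat U[1/p]$, as $f\mapsto f(\bt)$.

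\begin{proposition}\label{period}
The element $\bOm$ of Theorem \ref{main} exists and is unique. It defines a point $\bt\in T(\bfA)$, and $\one_{T^\times}(\bt)=1$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{eigen}(2). Put $b_\sigma=\phi^{h-i(\sigma)}\mathfrak t_{\pi_\sigma}$. For $\rho\in\Sigma\cup\{\id\}$, define $\theta_{\sigma,\rho}:B_\cris^+\otimes L\to C_\sigma$ by $x\otimes a\mapsto\theta(x)\otimes\rho(a)$. The components of this map are the $\theta\otimes\kappa\rho$, for $\kappa\in\Gal(E/\Qp)$ with $\kappa\sigma=\id$. By \eqref{zeros}, $\theta_{\sigma,\rho}(\phi^jb_\sigma)$ is nonzero exactly when $\rho\neq\sigma$ and $j\equiv i(\rho)\bmod h$. In particular $\bOm_0=\bigotimes_\sigma\theta_{\sigma,\id}(b_\sigma)$ is a nonzero eigenvector for $\btau$.

Let $D$ be the tensor product over $\Zp$ of copies of $A_\cris$ indexed by $\Sigma$. It is torsion-free, the diagonal $\phi$ lifts the Frobenius of $D/p$, and there is a map $\theta:D\to\bfA$. Let $b=\prod_\sigma b_\sigma\in D\otimes_{\Zp}L$, so that $\phi^hb=(q/\pi)b$. Put $\beta=p^N(1\otimes\Tr_{L/\Qp})(b)$, with $N$ so large that $\beta\in D$. Then
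\[ \theta(\phi^j\beta)=p^N\sum_{\rho\in\Sigma\cup\{\id\}}\ \bigotimes_{\sigma\in\Sigma}\theta_{\sigma,\rho}(\phi^jb_\sigma). \]
For $\rho\in\Sigma$, the factor $\sigma=\rho$ vanishes. Hence $\theta(\phi^j\beta)=0$ if $h\nmid j$, and $\theta(\phi^{hk}\beta)=(q/\pi)^kp^N\bOm_0$.

By Dwork's lemma, $\exp(\sum_j\phi^j(\beta)Z^{p^j}/p^j)$ lies in $D\dcroc{Z}$. Its image under $\theta$ is $\exp(p^N\bOm_0\log_{\LT}(Z))$. Thus $p^N\bOm_0\in T(\bfA)$.

Divide $p^N\bOm_0$ by the largest power of $\pi$ for which it stays in $T(\bfA)$. Call the result $\bOm$, and call the point $\bt$. The idempotent $\one_{T^\times}(\bt)$ is $\bfG$-invariant, so it is $0$ or $1$. If it were $0$, then $\bt$ would map to zero in $H[\pi](\bfA)$, and so would lie in $\pi T(\bfA)$. Therefore it is $1$. It follows that $\iota(\bt)$ generates $T$, so $\iota(\bOm)\in o_L^\times\Omega$. We rescale $\bOm$ by a unit.
\end{proof}

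Send $f\in U[1/p]$ to the function $a\mapsto f(a\bt)$. This map is injective, as one sees by applying $\iota$, and we use it to regard $U[1/p]$ as a subspace of $\cC_\otimes[1/p]$. Since $\one_{T^\times}(\bt)=1$, it commutes with $\varphi^*$ and $\psi^*$, which act on $\cC_\otimes$ by the formulas of \S\ref{psisec}. In particular $U^\psi\subseteq\cC_\otimes$. We have $u_k(a\bt)=P_k(a\bOm)$, so $\cK^*_\otimes$ is restriction from $\cC_\otimes$ to $U$.

\subsection{The Jacobian of $\bt$}
By Lemma \ref{eigen}(1), the point $\bt_m$ lies in $H[p^m](A_m)$. For $\rho\in\Sigma$, choose a nonzero invariant differential $\omega_\rho$ on $H$ on which $o_L$ acts through $\rho$.

\begin{lemma}\label{jacobian}
There is a $c$ such that, for all $m$, the element $\det(M_\sigma(\omega_\rho))$ attached to $\bt_m$ divides $p^c$ in $A_m/p^m$.
\end{lemma}
\begin{proof}
Let $\eta_{\sigma,m}$ be the pullback by $z_{\sigma,m}$ of the normalised invariant differential of the Lubin--Tate group. It is a unit times $dz_{\sigma,m}$, and $p\eta_{\sigma,m+1}=\eta_{\sigma,m}$. Write $\bt_m^*\omega_\rho=\sum_\sigma J^{(m)}_{\rho\sigma}\eta_{\sigma,m}$. The relation $p\,\bt_{m+1}^*\omega_\rho=\bt_m^*\omega_\rho$ gives $J^{(m+1)}_{\rho\sigma}\equiv J^{(m)}_{\rho\sigma}\bmod p^m/\zeta_\sigma$. So these elements converge to some $J_{\rho\sigma}\in\bfA$.

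An element $g\in\bfG$ multiplies $\bt_m^*\omega_\rho$ by $\rho(\btau(g))$, and it multiplies $\eta_{\sigma,m}$ by $\sigma(\chi_\sigma(g_\sigma))$. Hence
\[ g(J_{\rho\sigma})=\rho(\btau(g))\,\sigma(\chi_\sigma(g_\sigma))^{-1}J_{\rho\sigma}. \]
If $\rho\neq\sigma$, the $\rho$-th factor of $\bfG$ acts through $\rho\circ\chi_\rho$, so $J_{\rho\sigma}=0$ by Lemma \ref{eigen}(3).

If $J_{\rho\rho}$ were zero as well, then applying $\iota$ would give $\int_t\omega_\rho=0$ for $t=\iota(\bt)$, and hence for all $t\in T$. This contradicts Lemma \ref{fontaine}. So $J_{\rho\rho}$ is invertible in $\bfB$, by Lemma \ref{eigen}(2).

The element $\prod_\sigma\zeta_\sigma J_{\sigma\sigma}$ therefore divides some $p^c$ in $\bfA$. Its class in $\bfA/p^m$ is a unit times $\det(M_\sigma(\omega_\rho))$. We conclude by faithful flatness.
\end{proof}

\begin{proposition}\label{descent}
There is a $c_1$ such that $p^{c_1}A_m^\Delta\subseteq U(\bt)$ for all $m$, and $p^{c_1}\bfA^\Delta$ is contained in the closure of $U(\bt)$.
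\end{proposition}
\begin{proof}
The geometric points of $A_m[1/p]$ form a torsor under $\prod_\Sigma(o_L/p^m)^\times$. The point $\bt_m$ maps them to the primitive points of $H[p^m]$, equivariantly for the product map to $(o_L/p^m)^\times$. So $A_m[1/p]$ is a Galois algebra over $\one_{T^\times}U_m[1/p]$, whose group is the image of $\Delta$. Let $\Tr_\Delta$ be its trace.

The idempotent $\varepsilon=\one_{T^\times}$ does not depend on $m$. By Lemma \ref{jacobian} and Proposition \ref{split}, there is a $c_1$ such that for all large $m$ we have a $U_m$-linear map $\lambda:A_m\to U_m$ with $\lambda(1)=p^{c_1}\varepsilon$. Write $\lambda(x)=\Tr_\Delta(\alpha x)$ with $\alpha\in A_m[1/p]$. By \eqref{different}, $\Tr_{A_m/o_E}(\alpha A_m)\subseteq p^{mn}o_E$. Hence $\alpha\in p^{mn}\prod_\sigma Q_\sigma'(z_{\sigma,m})^{-1}A_m\subseteq A_m$. Inside $\bfB$, we have obtained
\[ \alpha\in A_m,\qquad \Tr_\Delta(\alpha)=p^{c_1},\qquad \Tr_\Delta(\alpha A_m)\subseteq U(\bt). \]
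If $x\in A_m^\Delta$, then $p^{c_1}x=\Tr_\Delta(\alpha x)\in U(\bt)$.

Now let $x\in\bfA^\Delta\subseteq A_\infty$ and $k\geq1$. For large $m$, choose $x'\in A_m$ with $x'\equiv x\bmod p^k\bfA$. Every $\Delta$-conjugate of $x'$ is congruent to $x$, and $\alpha$ lies in $A_m$. So $\Tr_\Delta(\alpha x')\equiv p^{c_1}x\bmod p^k\bfA$.
\end{proof}

\subsection{The image of $\cK_\otimes^*$}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $\bOm$ were proved in \S\ref{periodsec}. Put $\cC_0=\cC_\otimes\cap U[1/p]$.

(1) If $f\in\cC_\otimes$, then $f(0)\in o_E$ and there is a uniformly convergent expansion
\begin{equation}\label{expansion}
f=f(0)+\sum_{j\geq0}\psi^{*j}(f_j),\qquad f_j=\one_{o_L^\times}\cdot(\varphi^{*j}f-f(0)).
\end{equation}
Since $\btau$ is surjective, evaluation at $1$ is an isometry from the functions in $\cC_\otimes$ supported on $o_L^\times$ onto $o_\bfB^\Delta$. By Proposition \ref{descent}, each $f_j$ is a limit of elements of $U^\times[1/p]$. So $\cC_0$ is dense in $\cC_\otimes$, and $\cC_0/p^k=\cC_\otimes/p^k$ for all $k$. Thus $\Hom(\cC_\otimes,S)=\Hom(\cC_0,S)$. Since $\cC_0/U$ is torsion, $\cK_\otimes^*$ is injective, and its image is $\{F:\langle\cC_0,F\rangle\subseteq S\}$.

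(2) We know that $U^\psi\subseteq\cC_0$, so it suffices to show that $p^c\cC_0\subseteq U^\psi$ for $c=c_0+c_1$. Let $f\in\cC_0$ and $j\geq0$. Then $p^{c_0}f(\pi^j\bt)\in A_m^\Delta$ for some $m$. By Proposition \ref{descent}, $p^cf(\pi^j\bt)=u(\bt)$ for some $u\in U$. So $p^c\one_{T^\times}\varphi^{*j}f=\one_{T^\times}u$, and Lemma \ref{psilemma} applies.

(3) Let $e$ be the ramification index of $L$. If $d=2$, then $\cO(H)=o_L\dcroc{X}$, and $\one_{T^\times}U_m$ is its quotient by the series $[\pi^{em}](X)/[\pi^{em-1}](X)$. The constant term of this series is the uniformiser $\sigma(\pi)$, so the quotient is a discrete valuation ring. Hence $U^\times$ contains every element of $U^\times[1/p]$ with integral values on $T$. Lemma \ref{psilemma} now gives $\cC_0=U^\psi$.

Let $d\geq3$. We have $v_\pi(\bOm)=v_\pi(\Omega)=\frac e{p-1}-\frac1{q-1}$; see \cite[\S3.5]{AB}. If $q>2$, take $k=q-1-q/p$. Then $P_k(Y)=Y^k/k!$, and
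\[ v_\pi(\bOm^k/k!)=d-1-\frac{e}{p-1}+\frac{q}{p(q-1)}\geq1. \]
Indeed, this number exceeds $d-1-e\geq1$ if $h\geq2$, and it equals $(d-1)(p-2)/(p-1)$ if $h=1$. If $q=2$, take $k=2$. Then $P_2(Y)=Y^2/2+Y/\pi$, and $v_\pi(P_2(a\bOm))\geq d-2\geq1$. In both cases $\pi$ divides the coefficient of $Z^k$ in every element of $\operatorname{im}\cK^*_\otimes$.

Let $X=Z+\cdots$ be the coordinate in which $[\pi](X)=\pi X+X^q$. Take $F=X^k$ if $q>2$, and $F=(\pi X+X^2)(1+2X/\pi)$ if $q=2$. Newton's identities give $\psi_q(F)=0$, while the coefficient of $Z^k$ in $F$ is a unit. So $c=0$ is impossible.
\end{proof}

Corollary \ref{maincor} follows, because $\psi_q(\cK_\otimes^*\mu)=0$ exactly when $\mu$ factors through evaluation at $1$.

\section{The unramified case}\label{secunram}

We work under the hypotheses of Theorem \ref{unram}, so $E=L$ and $h=d$. Number the factors of $\bfB$ by $i=d-i(\sigma)\in\{1,\dots,n\}$.

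\subsection{Leading terms}
Put $N_m=q^{m-1}(q-1)$. The monomials $z^\bfa=\prod_iz_{i,m}^{a_i}$ with $0\leq a_i<N_m$ form an $o_L$-basis of $A_m$, and they are orthogonal in $\bfB$. For $\bfb\in\mathbb{Q}^n$, write $|\bfb|=\sum b_i$. Say that $x\in A_\infty[1/p]$ has \emph{type} $\bfb$ if
\[ x=y_1\otimes\dots\otimes y_n+x',\qquad v(y_i)=b_i,\quad v(x')>|\bfb|, \]
with the $y_i$ in the completion of the Lubin--Tate tower.

Types add under multiplication. By moving powers of $p$ between the factors, a type may be changed by any integer vector of sum zero. The tower is totally ramified, so for large $m$ an element of type $\bfb$ is $\gamma z^\bfa$ plus terms of larger valuation, with $\gamma\in L$ and $\bfa/N_m\equiv\bfb\bmod\bZ^n$. Such an element has valuation $|\bfb|$, and elements whose types are distinct modulo $\bZ^n$ are orthogonal.

\begin{lemma}\label{root}
If $x\in A_\infty$ and $x^p$ has type $\bfb\in[0,1)^n$ with $|\bfb|<1$, then $x$ has type $\bfb/p$.
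\end{lemma}
\begin{proof}
After changing $x$ modulo $p$, we may assume that $x=\sum\gamma_\bfa z^\bfa\in A_m$. Then $x^p\equiv\sum\gamma_\bfa^pz^{p\bfa}\bmod p$. The terms of valuation less than $1$ in this sum are unit multiples of distinct basis monomials. So exactly one term has least valuation, and for that term $p\bfa/N_m=\bfb$.
\end{proof}

For $0\leq j\leq n$, let $\bfb(j)$ be the vector whose $i$-th entry is the fractional part of $p^{i+j}/(q-1)$. Note that $\bfb(n)=\bfb(0)/p$, and extend the definition by $\bfb(j+n)=\bfb(j)/p$. Then $|\bfb(j)|=w_j$, and $1>w_0>w_1>\cdots$.

\begin{proposition}\label{types}
If $k=\sum k_jp^j$ in base $p$, then $P_k(\bOm)$ has type $\sum_jk_j\bfb(j)$.
\end{proposition}
\begin{proof}
Up to a factor in $L^\times$, we have $\mathfrak t_p=\sum_{l\in\bZ}p^{-l}[\xi]^{q^l}$ for some $\xi\in o_{\Cp}^\flat$ of valuation $1/(q-1)$; see \cite[\S4.4]{FF}. For $1\leq i\leq n$, the term $l=0$ dominates after applying $\theta\phi^i$. So the $i$-th factor of $\bOm$ has valuation $p^i/(q-1)$ modulo $\bZ$. Since $v(\bOm)=w_0$, the element $\bOm$ has type $\bfb(0)$.

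Let $x=(x_j)$ be the Witt vector whose ghost component of index $dl$ is $p^{nl}\bOm$, and whose other ghost components vanish. If $\AH$ is the Artin--Hasse exponential, then
\begin{equation}\label{ah}
\sum_kP_k(\bOm)Z^k=\prod_j\AH(x_jZ^{p^j}).
\end{equation}
By induction on $j$, this shows that $x_j\in A_\infty$. We claim that $x_j$ has type $\bfb(j)$.

For $1\leq j\leq n$ we have $x_j=-\sum_{i<j}p^{i-j}x_i^{p^{j-i}}$, so $x_j$ is a rational multiple of $\bOm^{p^j}$. By induction, the $i$-th term has valuation $w_j+\frac{p^{j-i}-1}{p-1}-(j-i)$. This equals $w_j$ for $i=j-1$ and is larger otherwise. So $v(x_j)=w_j$, and the claim follows because $p^j\bfb(0)\equiv\bfb(j)\bmod\bZ^n$. Comparing ghost components gives $Fx=V^nx$, for the Witt vector Frobenius and Verschiebung. Hence $x_{j+n}^p\equiv x_j\bmod pA_\infty$, and Lemma \ref{root} proves the claim for all $j$.

By \eqref{ah}, $P_k(\bOm)$ is a $\Zp$-linear combination of the monomials $\prod x_j^{l_j}$ with $\sum l_jp^j=k$. The coefficient of $\prod x_j^{k_j}$ is the unit $1/\prod k_j!$. Every other monomial has larger valuation, because $pw_j>w_{j+1}$.
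\end{proof}

\subsection{An orthogonal basis}

\begin{proof}[Proof of Theorem \ref{unram}]
Let $I=\{k\geq0:k\not\equiv-1\bmod q\}$.

(1) For $1\leq j\leq n$, the vector $\bfb(j)$ has a $p$-adic unit in position $d-j$, and its other entries are divisible by $p$. So $\bfb(1),\dots,\bfb(n)$ is a basis of $\bZ_{(p)}^n$. We have
\[ \sum_jk_j\bfb(j)\equiv\sum_{j=1}^n\Bigl(\sum_{l\geq1}k_{j+ln}p^{-l}\Bigr)\bfb(j)\pmod{\bZ_{(p)}^n}. \]
Thus the type of $P_k(\bOm)$ modulo $\bZ^n$ determines the digits $k_j$ for $j>n$. It then determines $\sum_{j\leq n}k_j\bfb(j)$ modulo $\bZ^n$, whose first entry gives $\sum_{j\leq n}k_jp^j$ modulo $q-1$. For $k\in I$, this determines $k$. So the $P_k(\bOm)$ with $k\in I$ are orthogonal, and they have the stated norms.

Let $R=\widehat U(\bt)$. Let $u\in U_1$ be the linear form on $o_L\dcroc{Z}/([p](Z))$ that takes the coefficient of $Z^{q-1}$ in the basis $1,\dots,Z^{q-1}$. Then $u\equiv u_{q-1}\bmod p\widehat U$. Since $[\zeta](Z)=\zeta Z$ for $\zeta\in\mu_{q-1}$, the function $u$ is constant on $T^\times$. So $u(\bt)\in o_L$. Its valuation is positive, because that of $P_{q-1}(\bOm)$ is. Hence $P_{q-1}(\bOm)\in pR$.

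For $k\notin I$, the product $P_{q-1}P_{k-q+1}$ equals $\binom k{q-1}P_k$ plus an $o_L$-linear combination of the $P_l$ with $l<k$ \cite[\S3.2]{AB}, and $\binom k{q-1}$ is a unit. By induction, the $P_k(\bOm)$ with $k\in I$ span $R/pR$. So $R$ lies in their closed $o_L$-span. By Proposition \ref{descent}, their $L$-span is dense in $\bfB^\Delta$.

(2) Put $f_{j,k}=\psi^{*j}(\one_{T^\times}u_k)$. By Proposition \ref{types}, $p^{-\lfloor w(k)\rfloor}f_{j,k}\in\cC_\otimes$ for all $j$ and $k$. By (1) and \eqref{expansion}, those with $k\in I$, together with $1$, topologically span $\cC_\otimes$. By Theorem \ref{main}, a $\psi_q$-integral series $F$ comes from a unique $\mu:\cC_\otimes\to p^{-c}S$. We have $\mu(1)=F(0)$ and $\mu(f_{j,k})=\langle u_k,(1-\varphi\psi_q)\psi_q^jF\rangle$. So $\mu$ takes values in $S$ exactly when the stated divisibilities hold, and it is enough to check them for $k\in I$.

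(3) It follows that $c=\max_{k\in I}\lfloor w(k)\rfloor$ works. For $k\in I$, consider the linear form that sends $f$ to the coefficient of $P_k(\bOm)$ in $f(1)$. It is integral on $U^\psi$, and it takes the value $p^{-\lfloor w(k)\rfloor}$ on $\cC_\otimes$. So no smaller $c$ works.

An integer $k$ lies in $I$ when one of $k_0,\dots,k_n$ is less than $p-1$. We have $(p-1)\sum_{j\leq n}w_j=n$ and $(p-1)\sum_{j>n}w_j=w_1+\dots+w_n$. Therefore
\[ \sup_{k\in I}w(k)=(p-1)\sum_{j\geq0}w_j-w_n=1+\frac{p(d-2)}{p-1}-\frac{1}{q-1}\sum_{j=1}^{d-2}p^j. \]
The supremum is not attained, and the subtracted term lies in $[0,\frac1{p-1})$. Hence $c=\lceil p(d-2)/(p-1)\rceil$.
\end{proof}

\section{Products of Galois measures}\label{secprod}

We return to an arbitrary $G$ over $o_K$, with $n\geq1$.

\subsection{Duality}
Let $\widetilde U=\cC\cap U[1/p]$, the union of the maximal orders of the algebras $U_m[1/p]$. It is a free $o_K$-module. Let $\add_r^*:U\to U^{\otimes r}$ be induced by addition on $H$, and put
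\[ U^{(r)}=\{f\in U[1/p]:\add_r^*f\in\widetilde U^{\otimes r}\}. \]
This module is stable under $\varphi^*$.

\begin{lemma}\label{polar}
We have $\cM=\Hom(\widetilde U,o_K)$ and $\cM^r=\{F:\langle U^{(r)},F\rangle\subseteq o_K\}$.
\end{lemma}
\begin{proof}
Let $f\in\cC$, $t\in T$ and $k\geq1$. By the Ax--Sen--Tate theorem, $f(t)\equiv x\bmod p^k$ for some $m$ and some $x\in o_{K(t_m)}$. Enlarge $m$ so that $f\bmod p^k$ is constant on cosets of $p^mT$. The function $g(t)+p^mT\mapsto g(x)$ is then congruent to $f$ on the $G_K$-stable compact open set $G_Kt+p^mT$. Cover $T$ by finitely many such sets and make them disjoint. This shows that $\widetilde U$ is dense in $\cC$, which gives the first assertion.

We have $\langle f,F_1\cdots F_r\rangle=\langle\add_r^*f,F_1\otimes\dots\otimes F_r\rangle$. So $U^{(r)}$ is the set of $f$ with $\langle f,\cM^r\rangle\subseteq o_K$. The second assertion follows by biduality in each $\cO(G[p^m])$, since $\cM^r$ is the inverse limit of its images there.
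\end{proof}

\subsection{Sums of Galois orbits}
In this subsection $H$ is connected. We recall from \cite[\S4.1]{Tate} that $T\otimes\Cp=V_0\oplus V_1$, where $V_0$ is a sum of copies of $\Cp$ and $V_1\simeq\Lie H\otimes\Cp(1)$. A linear form $T\to\Zp(1)$ is the same as a homomorphism $H\to\Gm$ over $o_{\Cp}$, and its restriction to $V_1$ is the derivative of that homomorphism. By Lemma \ref{fontaine}, the period map kills $V_0$ and is bijective on $V_1$.

Let $\Theta$ be the projection onto $V_1$. By Sen's theorem \cite[Theorem 1]{Sen}, the Lie algebra $\mathfrak g$ of the image of inertia is the smallest $\Qp$-subspace of $\operatorname{End}(T\otimes\Qp)$ whose $\Cp$-span contains $\Theta$.

Call $(t_1,\dots,t_n)\in T^n$ a \emph{frame} if the $\Theta t_i$ form a basis of $V_1$. We write $t_{i,m}$ for the image of $t_i$ in $H[p^m]$.

\begin{lemma}\label{frames}
Every nonzero $t\in T$ is the sum of the members of a frame.
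\end{lemma}
\begin{proof}
By Sen's theorem, $\mathfrak g$ kills $T\cap V_0$. So an element of $T\cap V_0$ is defined over a finite extension $K'$ of $\breve K$. It is then zero, because $\bigcap_kp^kH(o_{K'})=0$. Thus $\Theta t\neq0$. Complete $t$ to a frame $(t,t_2,\dots,t_n)$, and replace $t$ by $t-t_2-\dots-t_n$.
\end{proof}

\begin{proposition}\label{local}
Let $(t_1,\dots,t_n)$ be a frame. There are a compact open neighbourhood $X$ of $t_1+\dots+t_n$ and an integer $c$ with the following property. If $f\in U\otimes\Cp$ and $\add_n^*f\in\widetilde U^{\otimes n}\otimes o_{\Cp}$, then $p^c\one_Xf\in U\otimes o_{\Cp}$.
\end{proposition}
\begin{proof}
Approximate the basis dual to the periods of the $t_i$. This gives a finite extension $K'/\breve K$ and invariant differentials $\omega_1,\dots,\omega_n$ over $o_{K'}$ such that
\begin{equation}\label{dominant}
\textstyle\int_{t_i}\omega_i\neq0,\qquad \int_{t_i}\omega_j\in p\,o_{\Cp}\int_{t_i}\omega_i\quad(j\neq i).
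\end{equation}
Let $\Gamma$ be the image of $G_{K'}$ in $\operatorname{GL}(T)$, and put $X=\Gamma t_1+\dots+\Gamma t_n$.

We first show that $X$ is open. Let $\gamma_i\in\Gamma$. The $\gamma_it_i$ still satisfy \eqref{dominant}, so they form a frame. The differential of $\Gamma^n\to T$ at $(\gamma_i)$ has image $W=\sum_i\mathfrak g\gamma_it_i$. The space $W\otimes\Cp$ contains each $\Theta\gamma_it_i$, so it contains $V_1$. A linear form that kills $W$ thus gives a homomorphism $H\to\Gm$ with zero derivative, and this is trivial because $H$ is a formal group. Hence $\Gamma^n\to T$ is a submersion, and $X$ is open.

The extension $K'(t_{i,m})/K'$ is totally ramified, so its ring of integers is $o_{K'}[s_i]/(Q_i)$ with $Q_i$ Eisenstein. Let $A$ be the tensor product of these $n$ rings over $o_{K'}$, and let $y=\sum_it_{i,m}\in H[p^m](A)$. Then $y^*\omega=\sum_it_{i,m}^*\omega$, so $M_i(\omega)$ comes from the $i$-th factor of $A$. Computing the annihilator of $t_{i,m}^*\omega$ in $\Omega^1$ by each of the two facts in \S\ref{fontsec} gives
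\[ \min\bigl(m,v(M_i(\omega))\bigr)=\min\bigl(m,v(\textstyle\int_{t_i}\omega)\bigr). \]
On the right, $T_p\Omega^1$ is identified with $o_{\Cp}$.

By \eqref{dominant}, for large $m$ the valuation of $M_i(\omega_i)$ does not depend on $m$, and $pM_i(\omega_i)$ divides $M_i(\omega_j)$ for $j\neq i$. So $\det(M_i(\omega_j))$ is a unit times $\prod_iM_i(\omega_i)$, and it divides a fixed power of $p$. For large $m$ the idempotent $\varepsilon$ of \S\ref{jacsec} is $\one_X$, which does not depend on $m$ either.

Proposition \ref{split} gives a $U_m\otimes o_{K'}$-linear map $\lambda:A\to U_m\otimes o_{K'}$ with $\lambda(1)=p^c\one_X$, where $c$ is independent of $m$. Take $m$ so large that $f\in U_m\otimes\Cp$. The hypothesis on $f$ gives $f(y)\in A\otimes_{o_{K'}}o_{\Cp}$. Hence $p^c\one_Xf=(\lambda\otimes1)(f(y))\in U_m\otimes o_{\Cp}$.
\end{proof}

\subsection{The number of factors}

\begin{proof}[Proof of Theorem \ref{products}]
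Since $1\in\cM$, the modules $\cM^r$ increase with $r$.

\emph{Sufficiency in (2).} By Lemma \ref{frames}, finitely many sets $X$ as in Proposition \ref{local} cover $T^\times$. The indicator function of any compact open set lies in $U\otimes\Cp$. So we may shrink these sets to a partition of $T^\times$, at the cost of increasing $c$. Summing over the partition, we find that $p^c\one_{T^\times}f\in(U\otimes o_{\Cp})\cap U[1/p]=U$ for all $f\in U^{(n)}$. This also applies to each $\varphi^{*j}f$, so $p^cU^{(n)}\subseteq U^\psi$ by Lemma \ref{psilemma}. Lemma \ref{polar} gives $p^c\,\cO(G)^{\psiint}\subseteq\cM^n$.

\emph{Sufficiency in (1).} Let $H^0$ be the connected part of $H$, with Tate module $T^0$. Apply Proposition \ref{local} to any frame of $H^0$, and shrink $X$ to a coset of some $p^kT^0$, increasing $c$ if necessary. Let $f\in U^{(n+1)}\cap U_m[1/p]$ with $m\geq k$, and let $t\in T$. Evaluating the last tensor factor at $t$ shows that $f_t=f(\,\cdot\,+t)|_{T^0}$ satisfies the hypothesis of the proposition. So $p^c\one_Xf_t\in\cO(H^0[p^m])\otimes o_{\Cp}$.

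The ring $\cO(H^0[p^m])$ is a direct factor of $U_m$, and translation by $t$ preserves $U_m\otimes o_{\Cp}$. Hence $p^c\one_Yf\in U_m\otimes o_{\Cp}$ for every coset $Y$ of $p^kT^0+p^mT$. Summing over $Y$ gives $p^cf\in U$. Lemma \ref{polar} gives $p^c\,\cO(G)\subseteq\cM^{n+1}$.

\emph{Necessity.} For $F\in\cO(G)$, define $\hat F_m\in U_m[1/p]$ by
\[ \langle f,F\rangle=\sum_{t\in T/p^mT}f(t)\hat F_m(t)\qquad(f\in U_m). \]
The map $F\mapsto\hat F_m$ turns products into convolutions. By Fontaine's bound \cite{Fo85}, the different of $K(H[p^m])/K$ has valuation less than $m+\frac1{p-1}$. So $p^{m+1}\hat F_m\in\widetilde U$ for $F\in\cM$. If $F=F'F''$ with $F'\in\cM$, then $\hat F_m(0)$ is the value of $F'$ on the function $t\mapsto\hat F''_m(-t)$. It follows that every $F\in\cM^r$ satisfies
\begin{equation}\label{growth}
v(\hat F_m(t))\geq-r(m+1)\quad\text{for all }t,\qquad v(\hat F_m(0))\geq-(r-1)(m+1).
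\end{equation}

By \eqref{different}, for each $m$ there is an $F\in\cO(G)$ such that $\hat F_m$ is the constant $p^{-mn}$. If $p^c\,\cO(G)\subseteq\cM^r$, then \eqref{growth} gives $c-mn\geq-(r-1)(m+1)$ for all $m$. So $r\geq n+1$.

Again by \eqref{different}, $p^n\one_{T^\times}\in U$. So $p^n(1-\varphi\psi)F$ lies in $\cO(G)^{\psi=0}$, and its transform at level $m$ is $p^{n-mn}\one_{T^\times}$. If $p^c\,\cO(G)^{\psiint}\subseteq\cM^r$, then \eqref{growth} gives $c+n-mn\geq-r(m+1)$ for all $m$. So $r\geq n$.
\end{proof}

\end{document}
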